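\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[headings]{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}

\title{Kissing numbers of strictly convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Disproving a conjecture of Talata (2005), we construct, for each $d\geq3$, a
smooth, strictly convex, centrally symmetric body in $\R^d$ that is touched by
$3^{d-1}+2^{d-1}$ pairwise disjoint translates of itself. No convex body admits
more than $3^d-1$, and the best earlier examples had $\Omega(\sqrt7^{\,d})$. As
a consequence, the largest vertex degree that a minimum spanning tree in a
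$d$-dimensional normed space can be forced to have is of order $3^d$. For each
$\eps>0$, we find a single uniformly convex space that has, for all large $d$, a
$d$-dimensional subspace of kissing number at least $(3-\eps)^d$. We also show
that one extra dimension always suffices to decrease the ratio between the
largest and the smallest distance in a finite set that is not equilateral.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By a \emph{convex body} we mean a compact convex subset of $\R^d$ that has
interior points. It is \emph{strictly convex} if its boundary contains no
segment, and \emph{smooth} if it has only one supporting hyperplane at each
boundary point. An $o$-symmetric body $K=-K$ is the unit ball of a norm
$\norm{\cdot}_K$. The \emph{Hadwiger number}, or translative kissing number,
$H(K)$ is the largest number of translates of $K$ that touch $K$ and have
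pairwise disjoint interiors. If the translates themselves are required to be
pairwise disjoint, we obtain the \emph{strict Hadwiger number} $H'(K)\leq H(K)$.

Hadwiger \cite{Ha57} proved that $H(K)\leq3^d-1$, and Groemer \cite{Gr61} that
only parallelotopes attain this value. This paper concerns the following
conjecture of Talata \cite{Ta05}, which we give in the form in which it appears
as Conjecture~2 in Swanepoel's survey \cite{Sw18}.
\begin{quote}\itshape
There is a constant $c>0$ such that every strictly convex $d$-dimensional convex
body $K$ satisfies $H(K)\leq(3-c)^d$.
\end{quote}
There are several reasons to expect this. The extremal arrangement of cubes
depends on contacts along faces, and the strict Hadwiger number of the cube is
only $2^d$ \cite{RS95}. In a lattice packing of a strictly convex body, each
member has at most $2(2^d-1)$ neighbors, by a theorem of Minkowski (see
\cite[Section~2.2]{Sw18}). The best earlier constructions that we know of are
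Talata's own \cite{Ta05}. They give bodies with
$H'(K)\geq\frac{16}{35}\sqrt7^{\,d}$, and from these, strictly convex bodies
with $H(K)=\Omega(\sqrt7^{\,d})$.

Our main result is that the conjecture is false, and that strict convexity
costs no more than a factor of $3$.

\begin{thm}\label{thm:main}
For every $d\geq3$ there is a smooth, strictly convex, $o$-symmetric convex body
$K$ in $\R^d$ with
\[
H(K)\geq H'(K)\geq3^{d-1}+2^{d-1}.
\]
\end{thm}

Thus the maximum of $H$ over strictly convex bodies, and the maximum of $H'$
over all convex bodies, both lie between $\frac13\cdot3^d$ and $3^d$. We do not
determine the best constant. The theorem also gives the order of magnitude in
two other problems.

\begin{cor}\label{cor:applications}
Let $K$ be as in Theorem~\ref{thm:main}, and let $n=3^{d-1}+2^{d-1}$.
\begin{enumerate}
\item[(i)] There is a finite set whose minimum spanning tree in the norm
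$\norm{\cdot}_K$ is unique and has a vertex of degree $n$.
\item[(ii)] There are $n$ translates of $K$ with a common point, such that the
center of each lies outside all the others.
\end{enumerate}
\end{cor}

The degrees in a minimum spanning tree never exceed the Hadwiger number of the
unit ball (see \cite{RS95,MS06}), so (i) is sharp up to a factor of $3$. Families
as in (ii), with pairwise intersecting homothets allowed in place of translates,
were introduced by F\"uredi and Loeb \cite{FL94}. Their size is at most
$O(3^dd\log d)$ by a theorem of Nasz\'odi, Pach and Swanepoel \cite{NPS17}, and
at most $3^{d+1}$ by a theorem of Polyanskii \cite{Po17}. So (ii) is also sharp
up to a constant factor.

The body in Theorem~\ref{thm:main} is obtained by rounding a simple polytope.

\begin{defn}
Write $\R^d=\R^{d-1}\times\R$, and call $t$ the \emph{height} of the point
$(y,t)$. The \emph{bipyramid over the cube} is
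\[
D=D^d=\{(y,t):\norm{y}_\infty+\abs{t}\leq1\}.
\]
\end{defn}

For this polytope we determine the strict Hadwiger number up to the constant in
the second term.

\begin{thm}\label{thm:bipyramid}
For every $d\geq3$,
\[
3^{d-1}+2^{d-1}\leq H'(D^d)\leq3^{d-1}+3\cdot2^d.
\]
\end{thm}

When $d=3$, the bipyramid is an octahedron, and the lower bound $13$ is due to
Robins and Salowe \cite{RS95}. We will prove a finer statement in
Theorem~\ref{thm:margin}.

Our upper bound uses an idea from \cite{NPS17}. There, homothets are sorted into classes
by a logarithmic cut of their ratios, each class is bounded by a packing
argument, and the centers of the largest homothets are projected radially onto
the unit sphere by means of the bow-and-arrow inequality of \cite{FL94}. We apply
the logarithmic cut to the heights of points in $D$. Each class then holds at
most $2^{d-1}$ points of a strict kissing arrangement, which leads to the upper
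bound in Theorem~\ref{thm:bipyramid}. However, nothing limits the number of
classes. The counterexample places one point in each of $3^{d-1}$ classes, and
radial projection carries these points to a strictly convex sphere.

We also owe an idea to Gerencs\'er and Harangi \cite{GH19}. They lift the
vertices of a cube out of its hyperplane by rapidly decreasing amounts, and so
obtain acute sets of $2^{d-1}+1$ points. Theirs is the closest earlier
construction that we know of, and Theorem~\ref{thm:lift} below is an adaptation
of it.

Next, we ask how much convexity is needed to make Talata's bound true. If the
modulus of convexity is fixed, then it does hold for large $d$, with $c$
depending on the modulus (Lemma~\ref{lem:modulus}). This dependence cannot be
removed, even if the modulus is chosen before the dimension.

\begin{thm}\label{thm:uniform}
For each $\eps\in(0,1)$ there is a uniformly convex Banach space that has, for
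every sufficiently large $d$, a $d$-dimensional subspace whose unit ball $K$
satisfies $H'(K)\geq(3-\eps)^d$.
\end{thm}

Finally, the gain from one extra dimension is not special to cubes. Define the
\emph{spread} of a finite set of at least two points in a normed space to be its
largest distance divided by its smallest non-zero distance.

\begin{thm}\label{thm:lift}
Suppose that a $d$-dimensional normed space contains $n$ points of spread
$\lambda>1$. Then some smooth and strictly convex normed space of dimension $d+1$
contains $n$ points of spread less than $\lambda$.
\end{thm}

By the isodiametric inequality, a set of spread at most $k$ in dimension $d$ has
at most $(k+1)^d$ points (see \cite[Section~3]{NPS17}). For an integer $k\geq2$,
Theorem~\ref{thm:lift} applied to the grid $\{0,\dots,k\}^{d-1}$ in the maximum
norm gives $(k+1)^{d-1}$ points of spread less than $k$ in a strictly convex
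space of dimension $d$.

The sections are arranged as follows. Section~\ref{sec:counter} contains a short
disproof of the conjecture. In Section~\ref{sec:margin} we state
Theorem~\ref{thm:margin} and deduce Theorem~\ref{thm:main},
Corollary~\ref{cor:applications} and Theorem~\ref{thm:bipyramid} from it. The
upper bounds are proved in Section~\ref{sec:upper}. The remaining constructions,
including those for Theorems~\ref{thm:uniform} and~\ref{thm:lift}, are in
Section~\ref{sec:lower}.

\section{A counterexample to the conjecture of Talata}\label{sec:counter}

Let $K$ be $o$-symmetric. The translates that touch $K$ are the sets $K+2v$ with
$\norm{v}_K=1$. Hence $H(K)$ is the largest number of unit vectors with pairwise
distances at least $1$, and $H'(K)$ is the largest number with pairwise distances
greater than $1$. It will be convenient to allow points inside $K$, and to record
by how much the distances exceed $1$.

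\begin{defn}
For $\delta\geq0$, let $N(K,\delta)$ be the largest size of a subset of $K$ in
which any two points are at $\norm{\cdot}_K$-distance greater than $1+\delta$. We
call $\delta$ the \emph{margin}.
\end{defn}

The next lemma is a standard consequence of the bow-and-arrow inequality
\cite{FL94,NPS17}. We include its proof.

\begin{lem}\label{lem:radial}
Every $o$-symmetric convex body $K$ satisfies $H'(K)=N(K,0)$.
\end{lem}

\begin{proof}
Clearly $H'(K)\leq N(K,0)$. Conversely, let $a,b\in K$ with $\norm{a-b}_K>1$.
Neither point is $o$, and we may assume that $\norm{a}_K\geq\norm{b}_K$. Let
$\hat a$ and $\hat b$ be the unit vectors in the directions of $a$ and $b$. Since
\[
a-b=\norm{b}_K(\hat a-\hat b)+(\norm{a}_K-\norm{b}_K)\hat a,
\]
the triangle inequality gives
\[
\bigl\lVert\hat a-\hat b\bigr\rVert_K
\geq\frac{\norm{a-b}_K-\norm{a}_K+\norm{b}_K}{\norm{b}_K}>1.
\]
So radial projection turns any set counted by $N(K,0)$ into an equally large set
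of unit vectors with pairwise distances greater than $1$.
\end{proof}

From now on, $m=d-1$. For $1<p<\infty$ and $1/p+1/q=1$, let $K_p$ be the unit
ball of the norm
\[
\norm{(y,t)}_{K_p}=\bigl(\norm{y}_p^q+\abs{t}^q\bigr)^{1/q}
\]
on $\R^m\times\R$. This is an $\ell_q$-sum of two smooth and strictly convex
spaces, with $1<q<\infty$, so $K_p$ is smooth and strictly convex.

\begin{lem}\label{lem:round}
If $(2m)^{1/p}\leq1+\delta$, then $H'(K_p)\geq N(D,\delta)$.
\end{lem}

\begin{proof}
We have $\norm{y}_\infty\leq\norm{y}_p\leq m^{1/p}\norm{y}_\infty$, and
$2^{-1/p}(a+b)\leq(a^q+b^q)^{1/q}\leq a+b$ for $a,b\geq0$. Therefore
\[
2^{-1/p}\norm{z}_D\leq\norm{z}_{K_p}\leq m^{1/p}\norm{z}_D
\qquad(z\in\R^d).
\]
If $S\subset D$ has all $\norm{\cdot}_D$-distances greater than $1+\delta$, then
$m^{-1/p}S$ lies in $K_p$ and has all $\norm{\cdot}_{K_p}$-distances greater than
$(2m)^{-1/p}(1+\delta)\geq1$. Now apply Lemma~\ref{lem:radial}.
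\end{proof}

Here is the construction. List the vectors in $\{-1,0,1\}^m$ as
$x_0,x_1,\dots,x_{3^m-1}$, in such a way that the number of non-zero coordinates
never decreases. In particular, $x_0=o$. Put
\begin{equation}\label{eq:points}
t_i=3^{-i},\qquad u_i=\bigl((1-t_i)x_i,\;t_i\bigr)\qquad(0\leq i<3^m),
\end{equation}
and let $\tau=3^{1-3^m}$ be the smallest of the heights $t_i$.

\begin{lem}\label{lem:grid}
The points $u_i$ lie in $D$, and $\norm{u_i-u_j}_D\geq1+\tau$ whenever $i\neq j$.
\end{lem}

\begin{proof}
The first statement is clear. Let $i<j$. If $x_i$ agreed with $x_j$ in every
non-zero coordinate of $x_j$, then, having no more non-zero coordinates than
$x_j$, it would equal $x_j$. So there is a coordinate in which $x_j$ is $\pm1$
and $x_i$ is either zero or of the opposite sign. In this coordinate, $u_i$ and
$u_j$ differ by at least $1-t_j$. Since $t_i\geq3t_j$, we obtain
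\[
\norm{u_i-u_j}_D\geq(1-t_j)+(t_i-t_j)\geq1+t_j\geq1+\tau.\qedhere
\]
\end{proof}

By Lemma~\ref{lem:grid}, $N(D,\tau/2)\geq3^{d-1}$. By Lemma~\ref{lem:round},
$H(K_p)\geq H'(K_p)\geq3^{d-1}$ for all sufficiently large $p$. For any fixed
$c\in(0,3)$, this exceeds $(3-c)^d$ once $d$ is large, and the conjecture is
disproved.

\section{Packing with a margin}\label{sec:margin}

The margin $\tau$ in Lemma~\ref{lem:grid} is doubly exponentially small in $d$.
The following strengthening of Theorem~\ref{thm:bipyramid} shows that in the
bipyramid this cannot be avoided.

\begin{thm}\label{thm:margin}
Let $d\geq3$, $D=D^d$, and $\eta=2^{-d-1}\tau$. Then
\begin{align}
N(D,\delta)&\leq2^d\bigl(\lceil\log_2(1/\delta)\rceil+1\bigr)
 &&\text{for }0<\delta\leq1,\label{eq:upper1}\\
N(D,0)&\leq3^{d-1}+3\cdot2^d,\label{eq:upper2}\\
N(D,\delta)&\geq3^{d-1}+2^{d-1}&&\text{for }0\leq\delta<\eta.\label{eq:lower}
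\end{align}
\end{thm}

By \eqref{eq:upper1}, if $D$ contains $3^{d-1}$ points with margin
$\delta\in(0,1]$, then $\log_2(1/\delta)\geq\frac13(3/2)^d-2$. We prove
\eqref{eq:upper1} and \eqref{eq:upper2} in Section~\ref{sec:upper}, and
\eqref{eq:lower} in Section~\ref{sec:lower}.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:bipyramid}]
For Theorem~\ref{thm:main}, take $K=K_p$ with $(2m)^{1/p}\leq1+\eta/2$, and
combine \eqref{eq:lower} with Lemma~\ref{lem:round}. For
Theorem~\ref{thm:bipyramid}, combine \eqref{eq:upper2} and \eqref{eq:lower} with
Lemma~\ref{lem:radial}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:applications}]
Let $v_1,\dots,v_n$ be unit vectors with pairwise distances greater than $1$. A
spanning tree of $\{o,v_1,\dots,v_n\}$ has $n$ edges. The edges $ov_i$ have
length $1$ and all others are longer, so the star with center $o$ is the only
minimum spanning tree. The translates $K+v_i$ all contain $o$, and
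$v_j\notin K+v_i$ for $j\neq i$.
\end{proof}

\section{Bounding Hadwiger numbers from above}\label{sec:upper}

We first bound a single class of the logarithmic cut.

\begin{lem}\label{lem:class}
Let $\delta\geq0$, and let $S\subset D$ have all distances greater than
$1+\delta$. Let $I$ be one of the intervals $[0,\delta]$ or $[h,2h]$, where
$h>0$. Then at most $2^m$ points of $S$ have their height in $I$, and at most
$2^m$ have their height in $-I$.
\end{lem}

\begin{proof}
By symmetry it is enough to consider $I$. If more than $2^m$ points have their
height in $I$, then among them are two points $(y,t)$ and $(y',t')$, with
$0\leq t\leq t'$, such that $y$ and $y'$ lie in the same closed orthant of
$\R^m$. Then
\[
\norm{y-y'}_\infty\leq\max\{\norm{y}_\infty,\norm{y'}_\infty\}\leq1-t.
\]
So the distance between the two points is at most $1+t'-2t$. For either type of
interval this is at most $1+\delta$, a contradiction.
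\end{proof}

\begin{proof}[Proof of \eqref{eq:upper1} and \eqref{eq:upper2}]
Let $L=\lceil\log_2(1/\delta)\rceil$. The interval $[0,\delta]$ and the intervals
$[2^{-j},2^{1-j}]$, $1\leq j\leq L$, cover $[0,1]$. Lemma~\ref{lem:class} gives
$N(D,\delta)\leq2(L+1)2^m$, which is \eqref{eq:upper1}.

Now let $S\subset D$ have all distances greater than $1$. Applying
Lemma~\ref{lem:class} with $h=\frac18,\frac14,\frac12$, we see that at most
$6\cdot2^m=3\cdot2^d$ points $(y,t)\in S$ have $\abs{t}\geq\frac18$. Any two of
the remaining points satisfy $\norm{y-y'}_\infty>\frac34$. Since $[-1,1]^m$ is a
union of $3^m$ cubes of side $\frac23$, there are at most $3^m$ such points. This
proves \eqref{eq:upper2}.
\end{proof}

For comparison with Theorem~\ref{thm:uniform}, we record a simple volume
estimate, for which we claim no novelty. The \emph{modulus of convexity} of $K$
at distance $1$ is
\[
\mu(K)=\inf\bigl\{1-\tfrac12\norm{a+b}_K: a,b\in K,\ \norm{a-b}_K\geq1\bigr\}.
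\]
In a uniformly convex space, this quantity is bounded away from zero over the
unit balls of all finite-dimensional subspaces.

\begin{lem}\label{lem:modulus}
Every $o$-symmetric convex body $K$ in $\R^d$ satisfies
$H(K)\leq2(3-2\mu(K))^d$.
\end{lem}

\begin{proof}
For a unit vector $v$, choose a linear functional $f$ of norm $1$ with $f(v)=1$.
The set $W_v=\{w\in K:f(w)\leq0\}$ has half the volume of $K$. If $w\in W_v$,
then $\norm{v-w}_K\geq f(v-w)\geq1$, and so
\[
\norm{2v+w}_K\leq1+\norm{v+w}_K\leq3-2\mu(K).
\]
As $v$ runs over $H(K)$ unit vectors with pairwise distances at least $1$, the
sets $2v+W_v$ have disjoint interiors and lie in $(3-2\mu(K))K$. Comparing
volumes gives the lemma.
\end{proof}

\section{Bounding Hadwiger numbers from below}\label{sec:lower}

The points \eqref{eq:points} all have positive height. To obtain
\eqref{eq:lower}, we add $2^m$ points of negative height.

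\begin{proof}[Proof of \eqref{eq:lower}]
Recall that $m\geq2$ and $\eta=2^{-m-2}\tau$. List the vectors in $\{-1,1\}^m$
other than $(1,\dots,1)$ as $\sigma_1,\dots,\sigma_{2^m-1}$, in such a way that
the number of negative coordinates never increases. For $1\leq a<2^m$, put
$s_a=\frac12-a\eta$. Let $y_a$ be obtained from $(1-s_a)\sigma_a$ by changing its
first negative coordinate to $-(s_a-\eta)$. Define
\[
w_0=(o,-1),\qquad w_a=(y_a,-s_a)\qquad(1\leq a<2^m).
\]
We have $s_a-\eta\geq\frac12-\frac{\tau}{4}>0$. So each coordinate of $y_a$ has
the same sign as the corresponding coordinate of $\sigma_a$, and its absolute
value lies between $s_a-\eta$ and $1-s_a$. As $m\geq2$, some coordinate has not
been changed, so $\norm{y_a}_\infty=1-s_a$. In particular, all the $w_a$ lie in
$D$.

We show that the $3^m+2^m$ points $u_i$ and $w_a$ have pairwise distances at
least $1+\eta$. Lemma~\ref{lem:grid} takes care of the pairs $u_i,u_j$. The pairs
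that involve $w_0$ satisfy
\[
\norm{w_0-u_i}_D\geq1+t_i\geq1+\tau,
\qquad
\norm{w_0-w_a}_D=2(1-s_a)=1+2a\eta\quad(a\geq1).
\]

Next, let $1\leq a<b$. The vectors $\sigma_a$ and $\sigma_b$ are distinct, and
$\sigma_a$ has at least as many negative coordinates as $\sigma_b$. So in some
coordinate $\sigma_a$ is $-1$ and $\sigma_b$ is $1$. There, $y_b$ equals $1-s_b$
and $y_a$ is at most $-(s_a-\eta)$. Since $s_a-s_b\geq\eta$,
\[
\norm{w_a-w_b}_D\geq(1-s_b+s_a-\eta)+(s_a-s_b)\geq1+\eta.
\]

It remains to consider $w_a$ and $u_i$ with $a\geq1$. Their heights differ by
$s_a+t_i$. If $x_i\neq\sigma_a$, then in some coordinate $x_i$ is zero or has the
sign opposite to that of $\sigma_a$. Using $2a+1<2^{m+1}$, we get
\[
\norm{w_a-u_i}_D\geq(s_a-\eta)+(s_a+t_i)=1-(2a+1)\eta+t_i\geq1+\tau/2\geq1+\eta.
\]
If $x_i=\sigma_a$, we use the coordinate that was changed, and get
\[
\norm{w_a-u_i}_D\geq\bigl(1-t_i-(s_a-\eta)\bigr)+(s_a+t_i)=1+\eta.\qedhere
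\]
\end{proof}

To prove Theorem~\ref{thm:uniform}, we fix one example from
Theorem~\ref{thm:main} and use its points as the alphabet of an error-correcting
code, chosen greedily as in the Gilbert--Varshamov bound. We need a theorem of
Day \cite{Da41}: if $E$ is a uniformly convex Banach space and $1<s<\infty$, then
the space $\ell_s(E)$ of $s$-summable sequences in $E$ is uniformly convex.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Choose an integer $r\geq3$ such that $Q:=3^{r-1}>(3-\eps)^r$. Writing $h$ for
the binary entropy function, choose $\theta\in(0,\frac12)$ so small that
\[
R:=Q^{1-\theta}2^{-h(\theta)}>(3-\eps)^r.
\]
By Theorem~\ref{thm:main}, there are a strictly convex normed space $E$ of
dimension $r$, a number $\gamma>0$, and a set $S$ of $Q$ unit vectors in $E$
with pairwise distances at least $1+\gamma$. By compactness, $E$ is uniformly
convex. Choose $s\in(1,\infty)$ with $\theta^{1/s}(1+\gamma)\geq1$. We claim that
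the uniformly convex space $\ell_s(E)$ has the required property.

Given $d\geq r$, let $M=\lfloor d/r\rfloor$. Let $C$ be a maximal subset of $S^M$
in which any two sequences differ in more than $\theta M$ places. The Hamming
balls of radius $\theta M$ around the members of $C$ cover $S^M$, and each has at
most
\[
\sum_{i\leq\theta M}\binom{M}{i}Q^i\leq2^{h(\theta)M}Q^{\theta M}
\]
elements. Hence $\abs{C}\geq R^M$. Extended by zeros, the sequences $M^{-1/s}c$
with $c\in C$ are unit vectors of $\ell_s(E)$, and their pairwise distances
exceed $\theta^{1/s}(1+\gamma)\geq1$. They span a subspace of dimension at most
$rM\leq d$. The unit ball $K$ of any $d$-dimensional subspace that contains them
satisfies $H'(K)\geq R^{\lfloor d/r\rfloor}$. This is at least $(3-\eps)^d$ for
all sufficiently large $d$.
\end{proof}

In the last proof, the points are again raised to geometrically decreasing
heights and pulled slightly inwards. This time the norm is chosen after the
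points.

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
After scaling and translating, we may assume that the given points
$v_1,\dots,v_n\in\R^d$ satisfy $1\leq\norm{v_i-v_j}\leq\lambda$ for $i\neq j$,
and that $v_1+\dots+v_n=o$. Since $\lambda>1$, there is $\theta\in(0,1)$ with
\[
1-\theta-2\lambda\theta>1/\lambda.
\]
For $1\leq i\leq n$, put
\[
h_i=\theta^i,\qquad a_i=(\theta/n)^i,\qquad\eps_i=\theta a_ih_i,\qquad
z_i=\bigl((1-\eps_i)v_i,\;h_i\bigr)\in\R^{d}\times\R.
\]

Fix $i<j$. Choose a linear functional $f$ of norm $1$ with $f(v_i-v_j)\geq1$, and
let $\alpha$ and $\beta$ be the largest and the smallest of the numbers $f(v_l)$.
Then $\beta\leq0\leq\alpha$ and $1\leq\alpha-\beta\leq\lambda$. In particular,
$\abs{f(v_l)}\leq\lambda$ for all $l$. Also,
$0=\sum_lf(v_l)\leq\beta+(n-1)\alpha$, which gives $\alpha\geq1/n$. Define the
linear functional
\[
g_{ij}(v,t)=f(v)+a_it.
\]
Clearly $g_{ij}(z_l)\geq\beta$ for all $l$. If $l\geq i$, then
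$g_{ij}(z_l)\leq\alpha+a_ih_i$. If $l<i$, then
$a_ih_l\leq(\theta/n)a_lh_l=\eps_l/n\leq\eps_l\alpha$, and so
$g_{ij}(z_l)\leq\alpha$. It follows that
\begin{equation}\label{eq:width}
\abs{g_{ij}(z_k-z_l)}\leq\lambda+a_ih_i\qquad\text{for all }k,l.
\end{equation}
On the other hand, $\eps_j\leq\eps_i$ and $h_j\leq\theta h_i$, so
\begin{equation}\label{eq:gap}
\begin{split}
g_{ij}(z_i-z_j)&\geq1-2\lambda\eps_i+(1-\theta)a_ih_i\\
&=1+(1-\theta-2\lambda\theta)a_ih_i>\frac{\lambda+a_ih_i}{\lambda}.
\end{split}
\end{equation}

Let $G_{ij}=g_{ij}/(\lambda+a_ih_i)$ and $\nu(z)=\max_{i<j}\abs{G_{ij}(z)}$. By
\eqref{eq:width} and \eqref{eq:gap}, we have $1/\lambda<\nu(z_k-z_l)\leq1$
whenever $k\neq l$. For a positive integer $r$ and
$z=(\zeta_1,\dots,\zeta_{d+1})$, set
\[
\nu_r(z)=\Bigl(\sum_{i<j}G_{ij}(z)^{2r}
+\sum_{k=1}^{d+1}(\zeta_k/r)^{2r}\Bigr)^{1/(2r)}.
\]
This is the composition of an $\ell_{2r}$-norm with an injective linear map, so
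it is a smooth and strictly convex norm on $\R^{d+1}$. As $r\to\infty$, it
converges pointwise to $\nu$. Therefore, for large $r$, the points
$z_1,\dots,z_n$ have spread less than $\lambda$ in the norm $\nu_r$.
\end{proof}

\end{document}
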